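# A one-page proof of the Chu–Wang–Zhang eigenvalue rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu, Wang and Zhang proved that a compact Kähler $n$-fold with $\mathrm{Ric}(\omega)\ge\omega$ and $\lambda_{n^2+3}=1$ is complex projective space. We replace their analysis of group orbits by one linear count, made at a non-critical direction of the holomorphic sectional curvature. The sharp bound appears as $2n+(2n-2)+(n-2)^2=n^2+2$.

## 1. Introduction

All manifolds are connected. Let $(M,g,J,\omega)$ be a compact Kähler manifold of complex dimension $n\ge2$. Let $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$, which is half the Riemannian Laplacian. Write $0<\lambda_1\le\lambda_2\le\cdots$ for the positive eigenvalues of $-\Delta$ on real functions, repeated with multiplicity. The condition $\mathrm{Ric}(\omega)\ge\omega$ means $\mathrm{Ric}\ge g$. Projective spaces carry the Fubini–Study metric with $\mathrm{Ric}=g$.

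**Theorem** (Chu–Wang–Zhang [1, Theorem 1.6]). *If $\mathrm{Ric}(\omega)\ge\omega$ and $\lambda_{n^2+3}=1$, then $M$ is biholomorphically isometric to $\mathbb{CP}^n$.*

The index is sharp. The eigenvalue $1$ has multiplicity $n^2+2n$ on $\mathbb{CP}^n$, and hence multiplicity $n^2+2$ on $\mathbb{CP}^1\times\mathbb{CP}^{n-1}$.

### Previous work

P. Li [8] had obtained the conclusion for Kähler–Einstein metrics with $\lambda_{n^2+2n}=1$. H. Wang [11] recently proved the almost-rigidity version conjectured in [1], using the Theorem as an input. The simplest previous proof of the Theorem that I know is the original one, which has three parts.

1. Bochner's formula turns eigenfunctions into holomorphic Killing fields. This goes back to Matsushima [9] and Lichnerowicz.
2. A group of holomorphic isometries of dimension at least $n^2+3$ forces constant holomorphic sectional curvature [1, Proposition 3.2].
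3. The classification of complex space forms identifies $M$.

The difficulty is in part 2. In [1] it rests on a transitivity theorem for groups of dimension at least $n^2+1$ [1, Lemma 3.3]. To prove that theorem, one splits the tangent space along an arbitrary orbit into four subspaces and constructs an equivariant isomorphism between two of them. One then maximizes a dimension bound over two integer parameters, in two cases. The transitivity theorem is applied twice: to $M$, and to the image of the isotropy group in $PU(n)$ acting on $\mathbb{CP}^{n-1}$.

One could instead quote the classification of large subgroups of $U(n)$, which has an exceptional case for $n=4$ (see [2]). Large groups of Hermitian isometries were studied much earlier by Ishihara [3] and Tanno [10].

### What is new

The contribution is the proof of the Lemma in Section 2, which replaces part 2 by rank–nullity. It needs no transitivity theorem, orbit decomposition, classification of subgroups, optimization or case distinction. Parts 1 and 3 remain the classical ones.

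Bounding symmetry through the stabilizer of the curvature is an old principle, associated with Egorov, H.-C. Wang and Yano; see [7] for a modern account. The observation here is to work at a direction $v$ where the holomorphic sectional curvature has nonzero gradient. A symmetry fixing $v$ also fixes that gradient, so it fixes two complex directions rather than one. This already gives the sharp constant.

Section 2 is the complete proof of the Theorem. Section 3 gives two by-products and is not needed for it. The almost-rigidity results of [1] and [11] are not reproved here.

## 2. The proof

For a unit tangent vector $v$, let $H(v)$ be the sectional curvature of the plane spanned by $v$ and $Jv$. We use two textbook facts.

**(A)** A Killing field $X$ with $X(p)=0$ and $\nabla X(p)=0$ at some point vanishes identically, because it is a Jacobi field along every geodesic. In particular, a nonzero Killing field is nonzero on a dense set.

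**(B)** [6, Chapter IX, §7] On a Kähler $n$-fold, if $H\equiv c$ on the unit sphere of $T_pM$, then $\mathrm{Ric}=\frac{n+1}{2}c\,g$ at $p$. A complete simply connected Kähler $n$-fold with $H\equiv\frac{2}{n+1}$ is biholomorphically isometric to $\mathbb{CP}^n$ (Hawley, Igusa).

Let $\mathfrak g$ be the real vector space of vector fields whose local flows preserve $g$ and $J$.

**Lemma.** *If $H$ is not constant on the unit sphere of some tangent space $T_pM$, then $\dim\mathfrak g\le n^2+2$.*

*Proof.* Choose a point $v$ of this sphere at which the spherical gradient $w$ of $H$ is nonzero. Then $w\perp v$. Also $w\perp Jv$, because $H(e^{tJ}v)=H(v)$. So $v$ and $w$ span a subspace $W\subset T_pM$ of complex dimension two.

For $X\in\mathfrak g$ put $A_X=\nabla X(p)$, and define
$$
\mathfrak g_1=\{X\in\mathfrak g: X(p)=0\},\qquad
\mathfrak g_2=\{X\in\mathfrak g_1: A_Xv=0\}.
$$

(i) Evaluation at $p$ gives $\dim\mathfrak g/\mathfrak g_1\le 2n$.

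(ii) Let $X\in\mathfrak g_1$. Its flow fixes $p$ and acts on $T_pM$ by the unitary maps $e^{tA_X}$, which preserve $H$. So the curve $e^{tA_X}v$ stays in the sphere and in a level set of $H$. Its initial velocity $A_Xv$ is therefore orthogonal to both $v$ and $w$. Hence $\dim\mathfrak g_1/\mathfrak g_2\le 2n-2$.

(iii) Let $X\in\mathfrak g_2$. Then $e^{tA_X}$ fixes $v$ and preserves $H$, so it fixes the gradient $w$ of $H$ at $v$. Thus the skew-Hermitian map $A_X$ vanishes on $W$, that is, $A_X\in\mathfrak u(W^\perp)\cong\mathfrak u(n-2)$. By (A), $A_X$ determines $X$. Hence $\dim\mathfrak g_2\le(n-2)^2$.

Adding the three estimates,
$$
\dim\mathfrak g\le 2n+(2n-2)+(n-2)^2=n^2+2.\qquad\blacksquare
$$

**Proof of the Theorem.**

*Step 1: eigenfunctions give Killing fields.* Let $u$ be a nonzero real function with $\Delta u=-\lambda u$, $\lambda>0$. Subscripts denote covariant derivatives in a unitary frame, and repeated indices are summed. The Ricci identity reads
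$$
u_{ij\bar j}=(\Delta u)_i+R_{i\bar j}u_j .
$$
Multiply by $u_{\bar i}$ and integrate by parts to get
$$
\int_M u_{ij}u_{\bar i\bar j}+\int_M(R_{i\bar j}-\delta_{ij})\,u_ju_{\bar i}=(\lambda-1)\int_M u_iu_{\bar i}.
$$
Both integrands on the left are nonnegative, so $\lambda\ge1$.

If $\lambda=1$, both integrands vanish. The vanishing of $u_{ij}$ says that the Hessian endomorphism $\nabla^2u$ commutes with $J$. For $X=J\nabla u$, the endomorphism $\nabla X=J\nabla^2u$ is then skew and commutes with $J$, so $X\in\mathfrak g$. The vanishing of the second integrand says that
$$
\mathrm{Ric}(X,X)=g(X,X).\tag{1}
$$
Thus $u\mapsto J\nabla u$ maps the eigenspace $E=\ker(\Delta+1)$ into $\mathfrak g$. It is injective because $E$ contains no nonzero constant.

*Step 2: the count.* Since $\lambda_1\ge1$ and $\lambda_{n^2+3}=1$, we have $\dim\mathfrak g\ge\dim E\ge n^2+3$. By the Lemma, $H$ equals a constant $c(p)$ on the unit sphere of each $T_pM$.

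*Step 3: identification.* By (B), $\mathrm{Ric}=\frac{n+1}{2}c\,g$. Apply (1) to one nonzero $u\in E$. By (A), we get $c=\frac2{n+1}$ on a dense set, hence everywhere by continuity. By (B), the universal cover of $M$ is biholomorphically isometric to $\mathbb{CP}^n$.

Every holomorphic automorphism of $\mathbb{CP}^n$ is induced by a matrix, and an eigenvector of the matrix gives a fixed point. So there are no nontrivial deck transformations, and $M$ is biholomorphically isometric to $\mathbb{CP}^n$. $\blacksquare$

## 3. Two by-products

### The almost Hermitian case

The proof of the Lemma uses neither compactness, nor completeness, nor the Kähler condition. It therefore recovers [1, Proposition 3.2] in full, and the vector fields need not generate a group action.

**Proposition 1.** *An almost Hermitian manifold of real dimension $2n\ge4$ with $\dim\mathfrak g\ge n^2+3$ has constant holomorphic sectional curvature.*

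*Proof.* By the Lemma, $H$ is a smooth function $c$ of the base point alone. It is preserved by the local flows of $\mathfrak g$. Suppose $z=\nabla c(p)\ne0$ at some $p$. Every $X\in\mathfrak g$ has $X(p)\perp z$. If $X(p)=0$, then $e^{tA_X}$ fixes $z$, so $A_X\in\mathfrak u((\mathbb Cz)^\perp)$. By (A), $\dim\mathfrak g\le(2n-1)+(n-1)^2=n^2$, a contradiction. $\blacksquare$

### The second largest multiplicity

The next statement is [1, Theorem 7.1(a)]. There it is deduced from Isaev's classification of proper group actions on complex manifolds. Here it comes from the equality case of the count.

We use two more classical results. A compact Kähler manifold with positive Ricci curvature is simply connected [4]. On a complete simply connected Kähler manifold, a parallel orthogonal splitting of the tangent bundle into complex subbundles comes from a Kähler product (de Rham; [5, Chapter IV, §6] and [6, Chapter IX, §8]).

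**Proposition 2.** *Let $M$ be compact Kähler with $\mathrm{Ric}(\omega)\ge\omega$ and $\dim E=n^2+2$. Then $M$ is biholomorphically isometric to $\mathbb{CP}^1\times\mathbb{CP}^{n-1}$.*

*Proof.* If $H$ were constant on every tangent sphere, Step 3 would give $M=\mathbb{CP}^n$, where $\dim E=n^2+2n$. So the Lemma applies at some point $p$. It follows that $\mathfrak g=J\nabla E$ and that (i), (ii), (iii) are equalities.

Let $G$ be the identity component of the compact group of holomorphic isometries. By equality in (i), the orbit of $p$ is open as well as closed, so $G$ is transitive. Then (1) gives $\mathrm{Ric}=g$.

The isotropy algebra $\mathfrak k=\{A_X:X\in\mathfrak g_1\}$ has dimension $(n-1)^2+1$. The arguments in (ii) and (iii) give this same upper bound for any linear space of skew-Hermitian maps whose exponentials preserve $H$. Applying this to $\mathfrak k+\mathbb RJ$ shows that $J\in\mathfrak k$.

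Choose a maximal complex subspace $V\subset T_pM$ with $\mathfrak u(V)\subset\mathfrak k$, where maps are extended by zero on orthogonal complements. By dimension, $V\ne T_pM$. Also $V\neq0$. For $n\ge3$ this follows from equality in (iii). For $n=2$, subtracting a suitable multiple of $J$ from a non-scalar element of $\mathfrak k$ gives an element of complex rank one.

We claim that $\mathfrak k$ preserves $V$. The Lie algebra $\mathfrak k_{\mathbb C}=\mathfrak k+i\mathfrak k\subset\mathrm{End}_{\mathbb C}(T_pM)$ is closed under adjoints, and its skew-Hermitian part is $\mathfrak k$. It contains $\mathrm{End}_{\mathbb C}(V)$, and in particular the orthogonal projection $P$ onto $V$. For $A\in\mathfrak k$ it therefore contains
$$
B=(1-P)AP=\tfrac12\big([P,[P,A]]-[P,A]\big).
$$
Suppose the image of $B$ contains a vector $y\ne0$. The brackets $[B,C]=BC$ with $C\in\mathrm{End}_{\mathbb C}(V)$ include all complex linear maps $V\to\mathbb Cy$. Together with their adjoints and $\mathrm{End}_{\mathbb C}(V)$, these generate the Lie algebra $\mathrm{End}_{\mathbb C}(V\oplus\mathbb Cy)$. This contradicts the maximality of $V$. So $B=0$, which proves the claim.

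Thus $\mathfrak k\subset\mathfrak u(V)\oplus\mathfrak u(V^\perp)$. With $k=\dim_{\mathbb C}V$, we get $(n-1)^2+1\le k^2+(n-k)^2$. Since $0<k<n$, this forces $k\in\{1,n-1\}$ and $\mathfrak k=\mathfrak u(V)\oplus\mathfrak u(V^\perp)$.

Since $M$ is simply connected, the isotropy group of $p$ in $G$ is connected. So $P$ extends to a $G$-invariant tensor field. The isotropy element $e^{\pi J}=-1$ both preserves the 3-tensor $\nabla P(p)$ and reverses its sign. Hence $\nabla P$ vanishes at $p$, and so everywhere.

By de Rham's theorem, $M$ is a Kähler product with factors of dimensions $1$ and $n-1$. The group $G$ is transitive on the unit vectors of each of the two subbundles, so each factor has constant holomorphic sectional curvature. Since $\mathrm{Ric}=g$, fact (B) identifies the factors as $\mathbb{CP}^1$ and $\mathbb{CP}^{n-1}$. $\blacksquare$
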